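\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Flavour coupling closes the last hierarchical scenario
of strong thermal leptogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leptogenesis is called strong thermal when the final asymmetry does not depend on
the initial conditions. For hierarchical right-handed (RH) neutrinos this is
believed to be possible in exactly one case, the tauon $N_2$-dominated scenario,
which was recently reported to survive flavour coupling. We show that it does not.
The electron--muon flavour that $N_2$ cannot reach keeps a Higgs asymmetry in the
plasma, and the $N_2$ inverse decays convert this into a tauon asymmetry. In the
limit where complete erasure was expected, the wash-out factor is about $0.09$,
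whereas $10^{-8}$ is required. We give a lower bound for finite decay parameters.
For any number of hierarchical RH neutrinos we then show that asymmetries produced
above $10^9\GeV$ can survive an efficient wash-out of the pre-existing one only
through a tuning, which we quantify. With three RH neutrinos even the tuned
solutions disappear if the initial asymmetry may reside in any Standard Model
species. For all Yukawa couplings, the worst-case wash-out factor is then at least
$1/33$ of the survival factor of the best protected lepton flavour.
\end{abstract}

\section{Introduction}

The seesaw mechanism \cite{seesaw} explains neutrino masses and, through
leptogenesis \cite{fy}, the baryon-to-photon ratio $\eta_B\simeq 6.1\times10^{-10}$.
In a comoving volume containing one relativistic RH neutrino in equilibrium, this
corresponds to a final asymmetry
\begin{equation}
N^{\rm f}_{B-L}\simeq \eta_B/(0.96\times10^{-2})\simeq 6.4\times10^{-8}.
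\end{equation}
This number constrains the seesaw parameters only if earlier stages of the
cosmological history do not contribute to it. One would therefore like the RH
neutrinos to erase any pre-existing asymmetry. An initial value of order one
requires a wash-out factor below about $10^{-8}$.

Without flavour effects a large decay parameter is enough \cite{pedestrians}.
Engelhard, Grossman, Nardi and Nir \cite{egnn} showed that flavour generically
protects part of the initial asymmetry, unless the wash-out takes place below
$10^9\GeV$. Bertuzzo, Di Bari and Marzola \cite{bdm} then examined all ten
hierarchical mass patterns of three RH neutrinos. They found a single scenario that
erases the initial asymmetry and also produces the observed one. It has
\begin{equation}\label{tauon}
M_1\ll10^9\GeV\ll M_2\ll10^{12}\GeV,\qquad
K_{2\tau},\,K_{1e},\,K_{1\mu}\gg1,\qquad K_{1\tau}\lesssim1,
\end{equation}
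where the $K_{i\alpha}$ are the flavoured decay parameters. This tauon
$N_2$-dominated scenario underlies the strong thermal $SO(10)$-inspired solution
\cite{dm} and a lower bound on the lightest neutrino mass \cite{dkr}.

The analysis of \cite{bdm} neglected the coupling between flavours induced by
spectator processes \cite{spectators,adjk}, and listed it as a caveat. Di Bari and
Hu \cite{dh} recently included flavour coupling and concluded that the scenario
remains viable. Their explanation is that the transfer into the tauon flavour during
the $N_1$ wash-out is suppressed by $K_{1\tau}$. This is the present status
\cite{status}.

In this paper we show that a different transfer, which occurs during the $N_2$
wash-out and is not suppressed by any small decay parameter, invalidates the
scenario. We then extend the exclusion to the other mass patterns, with quantitative
bounds. The mechanism itself is known: in the presence of a conserved charge,
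lepton number violating reactions drive $B-L$ to a non-zero value. It was used for
RH electrons in \cite{eR}, noticed for the orthogonal lepton flavour in
\cite{egnn}, and formulated in general by Fong \cite{fong} and, as wash-in
leptogenesis, by Domcke et al.\ \cite{washin}. What is new here is its consequence
for the scenario (\ref{tauon}), together with the bounds (\ref{w0}), (\ref{prob})
and (\ref{main}).

In Section 2 we set up the kinetic equations. In Section 3 we study the tauon
$N_2$-dominated scenario. In Section 4 we consider any number of hierarchical RH
neutrinos, with the initial conditions of \cite{bdm}. In Section 5 we allow for
arbitrary initial charges and obtain a bound without tuned exceptions. In Section 6
we discuss the limits of validity and conclude.

\section{Flavour regimes and flavour coupling}

The RH neutrino $N_i$ couples to one combination $|\ell_i\rangle$ of lepton
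doublets. We write $P_i=|\ell_i\rangle\langle\ell_i|$ and
$K_{i\alpha}=K_i|\langle\ell_\alpha|\ell_i\rangle|^2$, where $K_i$ is the decay width
in units of the expansion rate at $T=M_i$. The charged lepton Yukawa interactions
equilibrate at $T_\tau\sim10^{12}\GeV$, $T_\mu\sim10^9\GeV$ and $T_e\sim10^5\GeV$
\cite{bs}. The first two temperatures separate the one-, two- and three-flavour
regimes.

As in \cite{bdm}, we assume that each RH neutrino is active inside one regime, and
not across a threshold. In Sections 3 and 4 we also assume that different RH
neutrinos act in separate stages. We call a RH neutrino \emph{early} if it is active
above $T_\mu$ and \emph{late} if it is active below. RH neutrinos heavier than the
initial temperature $T_{\rm in}$ are not counted.

We normalise chemical potentials so that the asymmetry of a multiplet is
$q_a=g_a\mu_a$, with $g_a=6,3,3,2,1,4$ for $Q,u,d,\ell,e,H$. Let $\Delta$ be the
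Hermitian flavour matrix of the charges $B/3-L_\alpha$, so that $N_{B-L}=\tr\Delta$.
Inverse decays are driven by the matrix $A=\mu_\ell+\mu_H$. The density matrix
equations \cite{bdjm}, with spectators included, read
\begin{equation}\label{kin}
\frac{d\Delta}{dz}=-\varepsilon_i\,\frac{dN_{N_i}}{dz}
-\frac{W_i}{2}\,\Pi\{P_i,\,G^{-1}\Delta\},\qquad \Delta=-2\,GA .
\end{equation}
Here $z=M_i/T$, $\varepsilon_i$ is the matrix of $CP$ asymmetries, and
$\int W_i\,dz=3\pi K_i/8$. The projection $\Pi$ removes the entries that are damped
by the charged lepton interactions, and it is also understood on $\varepsilon_i$.
The linear map $G$ describes the spectators, and $G=1$ if they are neglected.

In Sections 3 and 4 all conserved charges other than $\Delta$ are set to zero. Then
$G$ leaves the surviving off-diagonal entries unchanged. For $T\ll T_\tau$ it acts
on the diagonal entries as the symmetric matrix
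\begin{equation}\label{G}
G_{\alpha\beta}=\Big(1+\frac{n_\alpha}{2}\Big)\delta_{\alpha\beta}+\frac29
-\frac{(5+3n_\alpha)(5+3n_\beta)}{9D}.
\end{equation}
Here $n_\alpha=1$ if the Yukawa interaction of the charged lepton $\alpha$ is in
equilibrium, and $n_\alpha=0$ otherwise. With the spectators of \cite{washin} one has
\begin{center}
\begin{tabular}{c|cccc}
$T/{\rm GeV}$ & $10^9$--$10^{12}$ & $10^6$--$10^9$ & $10^5$--$10^6$ & $<10^5$\\ \hline
$(n_e,n_\mu,n_\tau)$ & $(0,0,1)$ & $(0,1,1)$ & $(0,1,1)$ & $(1,1,1)$\\
$D$ & $27/2$ & $17$ & $20$ & $22$
\end{tabular}
\end{center}
The inverse of (\ref{G}) is the usual flavour coupling matrix. We derive it in the
Appendix. In the one-flavour regime $GA=A-c\,\tr A$, where $0\le c\le1/6$ depends on
the active spectators. The value $1/6$ applies when only the gauge and top Yukawa
interactions are fast.

Since eq.~(\ref{kin}) is linear,
$N^{\rm f}_{B-L}=N^{\rm p,f}_{B-L}+N^{\rm lep,f}_{B-L}$, where the first term is the
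relic of the pre-existing asymmetry and the second comes from the source. An
asymmetry $\Delta$ present at temperature $T$ contributes $\tr[F(T)\Delta]$ to the
final $B-L$, which defines a Hermitian matrix $F(T)$. It changes only while a RH
neutrino is active. The wash-out factor for the least favourable initial flavour is
\begin{equation}\label{w}
w=\max_{\ell^{\rm p}}\,|\langle\ell^{\rm p}|F(T_{\rm in})|\ell^{\rm p}\rangle|
=\|F(T_{\rm in})\|.
\end{equation}
For any initial matrix one has $|N^{\rm p,f}_{B-L}|\le w\,\|\Delta\|_1$, where
$\|\cdot\|_1$ is the sum of the moduli of the eigenvalues.

Finally, let $T_*$ be a temperature just below $T_\mu$, after all the early RH
neutrinos and before all the late ones. There $F(T_*)={\rm diag}(f_e,f_\mu,f_\tau)$.
We call the $f_\alpha$ \emph{survival factors} and set
$\|f\|=\max_\alpha|f_\alpha|$. Without flavour coupling, and with a single late RH
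neutrino, they reduce to $e^{-3\pi K_{1\alpha}/8}$.

For a hierarchical spectrum without cancellations in the seesaw formula, the $CP$
asymmetries of late RH neutrinos are too small to explain $\eta_B$ \cite{di}. The
asymmetry must then be produced early, and it must survive. Successful strong thermal
leptogenesis therefore requires $w$ to be tiny while $\|f\|$ is not.

\section{Tauon $N_2$-dominated scenario}

In this section $N_1$ is late, $N_2$ acts in the two-flavour regime, and
$M_3\gg T_{\rm in}$. A thermalised $N_3$ is included in Section 4.

\subsection{First stage: $T\sim M_2$}

Let $|\!\parallel\rangle$ be the direction of the projection of $|\ell_2\rangle$ on
the electron--muon plane, and let $|\!\perp\rangle$ be the orthogonal direction in
that plane. In the basis $(\parallel,\perp,\tau)$, eq.~(\ref{G}) gives
\begin{equation}\label{G2}
G=\frac1{486}\begin{pmatrix}494&8&-52\\8&494&-52\\-52&-52&581\end{pmatrix},\qquad
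G^{-1}=\frac1{589}\begin{pmatrix}585&-4&52\\-4&585&52\\52&52&502\end{pmatrix}.
\end{equation}
The diagonal entries of the pre-existing asymmetry obey
\begin{equation}\label{stage1}
\frac{d}{dz}\begin{pmatrix}\Delta_\parallel\\ \Delta_\perp\\ \Delta_\tau\end{pmatrix}
=-\frac{W_2}{K_2}\,{\rm diag}(K_{2e}+K_{2\mu},\,0,\,K_{2\tau})\;G^{-1}
\begin{pmatrix}\Delta_\parallel\\ \Delta_\perp\\ \Delta_\tau\end{pmatrix}.
\end{equation}
The $\parallel\perp$ entry is damped independently.

The charge $\Delta_\perp$ is conserved. Moreover, the state
\begin{equation}\label{u}
u=243\,G\big(|\!\perp\rangle\langle\perp\!|\big)={\rm diag}(4,\,247,\,-26)
\end{equation}
is stationary for all values of the $K_{2\alpha}$, because its matrix $A$ is
proportional to $|\!\perp\rangle\langle\perp\!|$. The difference
$\Delta-u\,\Delta_\perp/247$ has no $\perp\perp$ entry. It decays when $K_{2\tau}$
and $K_{2e}+K_{2\mu}$ are large, since the $(\parallel,\tau)$ block of $G^{-1}$ is
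positive definite. A strong $N_2$ wash-out therefore leaves
\begin{equation}\label{leak}
\Delta_\parallel=\frac4{247}\,\Delta^{\rm p,i}_\perp,\qquad
\Delta_\perp=\Delta^{\rm p,i}_\perp,\qquad
\Delta_\tau=-\frac2{19}\,\Delta^{\rm p,i}_\perp .
\end{equation}
As a check, the sum is $(225/247)\Delta^{\rm p,i}_\perp$, in agreement with Table II
of \cite{washin}.

The inverse decays enforce $\mu_{\ell_\tau}+\mu_H=0$, and this does not imply
$\Delta_\tau=0$. Hypercharge neutrality ties $\mu_H$ to the conserved $\Delta_\perp$,
so a large $K_{2\tau}$ \emph{creates} a tauon asymmetry even if none was present.
The effect is missed if the electron--muon plane is described by a single asymmetry
with a $2\times2$ coupling matrix, since that system has no conserved direction.

\subsection{Second stage: $T\sim M_1$}

At $T_\mu$ the electron--muon coherence is lost, and $u$ becomes
${\rm diag}(x,\,251-x,\,-26)$ in the basis $(e,\mu,\tau)$, with
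\begin{equation}
x=4+243\,|\langle\ell_e|\!\perp\rangle|^2\in[4,247].
\end{equation}
Its contribution to the final asymmetry is
\begin{equation}\label{phi}
\varphi=x\,f_e+(251-x)\,f_\mu-26\,f_\tau .
\end{equation}
Integrating eq.~(\ref{kin}) over the $N_1$ stage gives
\begin{equation}\label{f}
f=\exp(-G^{-1}k)\,\one,\qquad
k=\frac{3\pi}{8}\,{\rm diag}(K_{1e},K_{1\mu},K_{1\tau}),\qquad \one=(1,1,1)^T,
\end{equation}
with $D=17$, $20$ or $22$ according to the value of $M_1$.

Consider first $K_{1e},K_{1\mu}\to\infty$ and $K_{1\tau}=0$. Then $\Delta_\tau$ is
conserved while $A_e$ and $A_\mu$ are driven to zero. Hence $f_e=f_\mu=0$ and
\begin{equation}\label{ftau}
f_\tau=\frac{(G\one)_\tau}{G_{\tau\tau}}=\frac{109}{133},\ \frac{37}{41},\
\frac{237}{277}\qquad (D=17,\,20,\,22).
\end{equation}
For finite values $K_{1e},K_{1\mu}\ge8$ and $K_{1\tau}\le2$, we prove in the Appendix
that, for all three values of $D$ and every $x$,
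\begin{equation}\label{phibound}
-\varphi\ \ge\ 26\times0.74\;e^{-0.91K_{1\tau}}-0.885 .
\end{equation}

\subsection{The wash-out factor}

For a strong $N_2$ wash-out, eqs.~(\ref{leak}) and (\ref{phi}) give
\begin{equation}\label{relic}
N^{\rm p,f}_{B-L}=\frac{\varphi}{247}\,\Delta^{\rm p,i}_\perp .
\end{equation}
In the ideal limit of the conditions (\ref{tauon}) this yields
\begin{equation}\label{ideal}
w=\frac2{19}\,f_\tau=0.086,\ 0.095,\ 0.090\qquad(D=17,\,20,\,22).
\end{equation}
This is the limit in which $w=0$ is obtained without flavour coupling.

No limit is needed for a lower bound. The state $u$ is stationary for any
$K_{2\alpha}$ and has $\|u\|_1=277$, so that $w\ge|\varphi|/277$. We conclude that
\emph{for $K_{1e},K_{1\mu}\ge8$, $K_{1\tau}\le2$ and arbitrary couplings of $N_2$,}
\begin{equation}\label{w0}
w\ \ge\ w_0\equiv0.069\,e^{-0.91K_{1\tau}}-0.0032 .
\end{equation}
In particular $w>0.024$ for $K_{1\tau}\le1$, and $w>0.007$ for $K_{1\tau}\le2$. The
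tauon $N_2$-dominated scenario does not realise strong thermal leptogenesis.

A flavour blind initial asymmetry has
$\Delta^{\rm p,i}_\perp=N^{\rm p,i}_{B-L}/3$. In the ideal limit it leaves
$N^{\rm p,f}_{B-L}\simeq-0.03\,N^{\rm p,i}_{B-L}$. For the benchmark
$N^{\rm p,i}_{B-L}=10^{-3}$ of \cite{dh}, the relic exceeds the observed asymmetry by
a factor above $400$. It stays below $10\%$ of the observed value only if
$|N^{\rm p,i}_{B-L}|\lesssim2\times10^{-7}$.

\section{General hierarchical scenarios}

Flavour coupling introduces negative entries, so cancellations might now rescue
mass patterns that were excluded in \cite{bdm}. We therefore consider $n_1$ RH
neutrinos in the one-flavour regime, $n_2$ in the two-flavour regime, and any number
of late ones. We follow $F(T)$ upwards from $T_*$. We denote by $F_<$ and $F_>$ its
values just below and just above the stage of $N_i$. For any state $\Delta$ that is
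stationary during that stage, $\tr(F_>\Delta)=\tr(F_<\Delta)$.

To measure the amount of tuning, we fix the late RH neutrinos and the decay
parameters of the early ones. These are $K_i$ in the one-flavour regime, and
$K_{i\tau}$ and $K_{ie}+K_{i\mu}$ in the two-flavour regime. The remaining flavour
directions, in $\mathbb C^3$ and $\mathbb C^2$ respectively, are taken to be
independent and uniformly distributed.

\subsection{Case $T_\tau\gg M_i\gg T_\mu$}

Let $X$ be the electron--muon block of $GF$, and define $d=(243/277)\|X\|$. Since $G$
is symmetric, the state (\ref{u}) gives
$\tr(Fu)=243\,\langle\perp\!|X|\!\perp\rangle$ for every direction $\perp$. It
follows that $d\le\|F\|$. Choosing the direction $\perp$ that belongs to $N_i$, it
also follows that
\begin{equation}\label{xi2}
d_>\ge\xi_i\,d_<,\qquad \xi_i=|\langle\perp\!|X_<|\!\perp\rangle|/\|X_<\| .
\end{equation}
Up to an overall sign, the eigenvalues of $X_</\|X_<\|$ are $1$ and some
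$\lambda\in[-1,1]$. The expectation value in a random direction is uniformly
distributed on $[\lambda,1]$. For $\delta<1$, the fraction of this interval inside
$[-\delta,\delta]$ is largest at $\lambda=-\delta$, where it equals
$2\delta/(1+\delta)$. Therefore ${\rm Prob}(\xi_i\le\delta)\le2\delta$.

The starting value of $d$, below all the early RH neutrinos, is
\begin{equation}\label{df}
d(f)=\frac1{277}\max\big\{\,|247f_e+4f_\mu-26f_\tau|,\ |4f_e+247f_\mu-26f_\tau|\,\big\}.
\end{equation}

\subsection{Case $M_i\gg T_\tau$}

For any unit vector $v$ orthogonal to $\ell_i$, the state $|v\rangle\langle v|-c$ is
stationary and has trace norm $1+c\le7/6$. The matrix $Y=F_<-c\,\tr F_<$ satisfies
$\|Y\|\ge(1-3c)\|F_<\|\ge\|F_<\|/2$. Hence
\begin{equation}\label{xi1}
\|F_>\|\ge\xi_i\,\|F_<\|,\qquad \xi_i=\frac37\,\frac{|\langle v|Y|v\rangle|}{\|Y\|}.
\end{equation}
Choose $v$ at random in the plane orthogonal to $\ell_i$. It is then uniformly
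distributed in $\mathbb C^3$, and its three squared components are uniform on a
simplex. The expectation value of $Y$ thus has a triangular density between the
extreme eigenvalues, which is at most twice the uniform density. The previous
estimate gives ${\rm Prob}(\xi_i\le\delta)\le(28/3)\,\delta\le10\,\delta$.

\subsection{Combining the stages}

Equations (\ref{xi2}) and (\ref{xi1}) give $w\ge d(f)\prod_i\xi_i$. Each probability
estimate holds whatever the directions of the lighter RH neutrinos are. Thus
$2^{n_2}10^{n_1}\prod_i\xi_i$ is stochastically larger than a product of
$n=n_1+n_2$ independent variables uniform on $[0,1]$. Minus the logarithm of the
latter product has a gamma distribution. We conclude that \emph{for any $n\ge1$, any
decay parameters and $d(f)>0$,}
\begin{equation}\label{prob}
{\rm Prob}\big[\,w\le\delta\,d(f)\,\big]\ \le\ y\sum_{j=0}^{n-1}\frac{\ln^j(1/y)}{j!},
\qquad y=2^{n_2}\,10^{n_1}\,\delta\le1 .
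\end{equation}
If $n_2=0$, one may replace $d(f)$ by $\|f\|$.

For the four patterns of \cite{bdm} with $M_1\gg10^9\GeV$ one has $f=\one$ and
$d(f)=225/277$. Then $w\le10^{-8}$ holds for less than a fraction $10^{-3}$ of the
flavour directions.

In the scenario (\ref{tauon}) with a thermalised $N_3$, eq.~(\ref{phibound})
guarantees $d\ge w_0$ above the $N_2$ stage. Then $w\le10^{-8}$ holds for at most a
fraction $10^{-7}/w_0<2\times10^{-5}$ of the directions of $\ell_3$.

\subsection{The tuned exception}

Apart from tuned directions, the only way to evade (\ref{prob}) is
$d(f)\ll\|f\|$. Inverting the two linear forms in (\ref{df}), we find
\begin{equation}\label{ray}
\Big|f_\alpha-\frac{26}{251}\,f_\tau\Big|\le\frac{277}{243}\,d(f)\qquad(\alpha=e,\mu).
\end{equation}
The survival factors must therefore be in the ratio $26:26:251$. Without flavour
coupling the corresponding ratio is $0:0:1$, which is approached exponentially fast
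by making $K_{1e}$ and $K_{1\mu}$ large. With flavour coupling, these two inequalities
are replaced by two equalities.

The exception does exist. For $D=20$ and $K_{1\tau}=0$, eq.~(\ref{f}) gives
\begin{equation}
f_e=e^{-12k_e/13},\qquad f_\mu=e^{-82k_\mu/111},\qquad f_\tau=(37+4f_\mu)/41 .
\end{equation}
The required ratio is attained for $f_e=f_\mu=962/10187$, that is, for
$K_{1e}\simeq2.17$ and $K_{1\mu}\simeq2.71$. Then $f_\tau\simeq0.91$, while
$\varphi=0$ for every $x$. By eq.~(\ref{relic}), a strong $N_2$ wash-out now erases
every initial $\Delta$. This is a cancellation, however, and the relic grows linearly
with any displacement of $K_{1e}$ or $K_{1\mu}$.

\section{Scenarios with arbitrary initial charges}

So far only $\Delta$ was allowed to be non-zero initially. An unknown earlier
mechanism has no reason to respect this restriction. We now admit any set
$q=\{q_a\}$ of Standard Model asymmetries with zero total hypercharge. Its size $|q|$
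is the largest asymmetry carried by one multiplet, in any flavour direction. We define
\begin{equation}
\bar w=\max_q\ |N^{\rm p,f}_{B-L}|/|q| .
\end{equation}
The RH neutrinos may now overlap or be degenerate. The rates of the interactions that
are relevant above $T_\mu$ may be arbitrary, so no flavour regime is assumed there. We
use only that each reaction stops when its chemical potentials balance, and that the
Yukawa interactions of $e,\mu,u,d,s$ and quark mixing are negligible while the early
RH neutrinos act.

\subsection{Stationary states}

Table 1 lists five states of zero hypercharge. Substituting $\mu_a=q_a/g_a$ in
eq.~(\ref{eqm}) shows that all five balance both sphaleron processes and the $t$, $b$,
$c$ and $\tau$ Yukawa interactions.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccc}
 & $q^{(1)}$ & $q^{(2)}$ & $q^{(3)}$ & $q^{(4)}$ & $q^{(5)}$\\ \hline
$Q_1,Q_2,Q_3$ & $-2,2,0$ & $-2,2,0$ & $82,-58,12$ & $28.5,\,73.5,\,51$ & $1,1,1$\\
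$u,c,t$ & $1,1,0$ & $1,1,0$ & $-29,-11,24$ & $36.75,-8.25,-19.5$ & $2,2,2$\\
$d,s,b$ & $1,-3,0$ & $1,-3,0$ & $-29,93,-12$ & $36.75,\,36.75,\,70.5$ & $-1,-1,-1$\\
$\ell$ & $0,0,0$ & $0,0,0$ & $-12,-12,-12$ & $30,-213,30$ & $-1,-1,-1$\\
$e_R,\mu_R,\tau_R$ & $2,0,0$ & $0,2,0$ & $0,20,-12$ & $0,0,30$ & $10,-1,-1$\\
$H$ & $0$ & $0$ & $24$ & $-60$ & $2$\\ \hline
$|q|$ & $3$ & $3$ & $93$ & $213$ & $10$\\
$\Delta_e,\Delta_\mu,\Delta_\tau$ & $-2,0,0$ & $0,-2,0$ & $20,0,32$ & $x,\,251-x,\,-26$
& $-\frac{25}3,\frac83,\frac83$
\end{tabular}
\caption{Five initial states. The doublet asymmetries of $q^{(4)}$ are given in the
basis $(\parallel,\perp,\tau)$. This state is eq.~(\ref{u}) with its spectators
written out.}
\end{table}

The states $q^{(1)}$, $q^{(2)}$ and $q^{(3)}$ have $A=0$. They are therefore untouched
by the early RH neutrinos, whatever their number and couplings. They also have
$q_u=q_d$ and equal baryon numbers in the three generations.

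At $T_*$ the conserved charges are the $\Delta_\alpha$, $q_{e_R}$, $q_u-q_d$ and
$2B_1-B_2-B_3$ \cite{washin}. When the last two vanish, linearity gives
\begin{equation}
N^{\rm p,f}_{B-L}=\sum_\alpha f_\alpha\Delta_\alpha+f_R\,q_{e_R},
\end{equation}
with the same $f_\alpha$ as before and some coefficient $f_R$. Applying this to the
three states, we obtain
\begin{equation}\label{three}
|f_e-f_R|\le\tfrac32\,\bar w,\qquad |f_\mu|\le\tfrac32\,\bar w,\qquad
|20f_e+32f_\tau|\le93\,\bar w .
\end{equation}
These inequalities hold for any number of RH neutrinos. If $\bar w\ll\|f\|$, they
force the survival factors into the ratio $-8:0:5$, which is incompatible with the
ratio $26:26:251$ of Section 4.4. We now exclude this remaining possibility in three
cases.

\subsection{Case with no RH neutrino between $T_e$ and $T_\mu$}

The electron Yukawa interaction equilibrates before any late RH neutrino acts, and it
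conserves the $\Delta_\alpha$. Hence $f_R=0$. Equation (\ref{three}) gives
$|f_e|\le\frac32\bar w$ and $|f_\tau|\le\frac{123}{32}\bar w$, so that
$\|f\|\le4\,\bar w$.

\subsection{Case with no RH neutrino below $T_e$}

The state $q^{(5)}$ balances every reaction except the electron Yukawa interaction.
It keeps its value $B-L=-3$ until all RH neutrinos have disappeared, and $B-L$ is
conserved afterwards. Hence $\bar w\ge3/10$. This is the known protection by RH
electrons \cite{eR,washin}. We show in the Appendix that $\|f\|\le1.9$ always, so that
$\|f\|\le7\,\bar w$.

\subsection{Case with at most one early RH neutrino}

The state $q^{(4)}$, built on the direction $\perp$ of that neutrino, is stationary
above $T_\mu$. It has $q_{e_R}=0$, $q_u=q_d$ and $B_1=B_2=B_3$, so
$|\varphi|\le213\,\bar w$. We rewrite eq.~(\ref{phi}) as
\begin{equation}
\Big(x+\frac{65}4\Big)f_e=\varphi-(251-x)\,f_\mu+\frac{13}{16}\,(20f_e+32f_\tau).
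\end{equation}
Using $x\ge4$ and eq.~(\ref{three}), we find
\begin{equation}
|f_e|\le\frac{213+370.5+75.6}{20.25}\,\bar w\le33\,\bar w,\qquad
|f_\tau|\le\frac{93+20\times33}{32}\,\bar w\le24\,\bar w .
\end{equation}
Nothing was assumed here about the late RH neutrinos, which may also act across $T_e$.

\subsection{The largest asymmetry that can be erased}

To escape all three cases one needs a RH neutrino below $T_e$, another between $T_e$
and $T_\mu$, and two early ones. This requires at least four species. We conclude that
\emph{with three RH neutrinos, for every mass pattern and all Yukawa couplings,}
\begin{equation}\label{main}
\bar w\ \ge\ \frac1{33}\,\max_\alpha|f_\alpha| .
\end{equation}

The survival factors also limit the asymmetry $N^{\rm early}_{B-L}$, defined as the
part of $N^{\rm lep,f}_{B-L}$ generated by the early RH neutrinos. We show in the
Appendix that
\begin{equation}\label{lep}
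|N^{\rm early}_{B-L}|\le2.6\,\|f\|\,{\cal E},\qquad
{\cal E}=\sum_{i\ \rm early}\|\varepsilon_i\|_1\int|dN_{N_i}| .
\end{equation}
Each integral is at most $2$ if the initial abundance does not exceed the thermal one.
Equations (\ref{main}) and (\ref{lep}) give
$|N^{\rm early}_{B-L}|\le86\,\bar w\,{\cal E}$.

Suppose that every initial state of size $N^{\rm p}$ is to leave a relic below $10\%$
of a non-zero $N^{\rm early}_{B-L}$. This means
$\bar w\,N^{\rm p}\le0.1\,|N^{\rm early}_{B-L}|$, and therefore
\begin{equation}\label{final}
N^{\rm p}\le9\,{\cal E}.
\end{equation}
Up to a numerical factor, the pre-existing asymmetry that can be erased is no larger
than the $CP$ asymmetry that drives leptogenesis. For hierarchical spectra without
cancellations, the latter is at most of order $10^{-6}\,(M_i/10^{10}\GeV)$ \cite{di}.

\section{Remarks, Caveats and Conclusions}

\subsection{Dependence on the spectators}

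The transfer in eq.~(\ref{leak}) does not depend on a special choice of spectators.
In the two-flavour regime eq.~(\ref{G}) gives in general
\begin{equation}
\frac{\Delta_\tau}{\Delta_\perp}=-\frac{40-2D}{11D-25}.
\end{equation}
This equals $-16/107$ if the charm Yukawa interaction is slow ($D=12$), and $-1/14$
if the strange one is already fast ($D=15$). Nor does the effect rely on complete
tauon decoherence. The state $q^{(4)}$ is stationary for any tauon Yukawa and
sphaleron rates, and under $\Delta L=2$ scatterings mediated by $N_2$.

\subsection{Limits of validity}

Our bounds are exact consequences of linear, momentum-integrated kinetic equations
with separated thresholds. Partial equilibration \cite{gs} of the muon and strange
Yukawa interactions gives corrections of order $T_\mu/T$, evaluated at the end of the
$N_2$ wash-out. We have not bounded these, and our results do not cover a RH neutrino
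acting across $T_\mu$. Equation (\ref{main}) also leaves out a RH neutrino acting
across $T_e$ when the other two are both early. In that case eqs.~(\ref{prob}) and
(\ref{three}) still apply.

The probability in (\ref{prob}) is a measure of tuning in flavour space and does not
include low energy neutrino data. The constants in the bounds are not optimal. We have
not considered supersymmetric models.

\subsection{Asymmetry produced below $10^9$ GeV}

Late RH neutrinos can produce the asymmetry if they are quasi-degenerate \cite{pu}, or
if there are cancellations in the seesaw formula \cite{bd}. Both loopholes were noted
in \cite{bdm}, and they remain open for the restricted initial conditions of Sections
3 and 4. For arbitrary initial charges, Section 5.3 shows that some RH neutrino must in
addition be active below $T_e$.

Below $T_e$ only the $\Delta_\alpha$ are conserved, and $G\le3/2$. If all
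$K_{1\alpha}\ge K$, eq.~(\ref{f}) then damps every initial state at least as fast as
$e^{-\pi K/4}$. Resonant leptogenesis at such low scales can therefore be independent
of the initial conditions.

\subsection{Conclusions}

Reference \cite{bdm} reduced the hierarchical realisations of strong thermal
leptogenesis to one scenario. We have shown that flavour coupling removes this last
scenario: the tauon flavour, which must be left open for the $N_2$ asymmetry to
survive, also carries about a tenth of the orthogonal pre-existing asymmetry. Tuned
cancellations can hide the relic for restricted initial conditions. With three RH
neutrinos and arbitrary initial charges, they cannot.

These results do not affect $N_2$-dominated or $SO(10)$-inspired leptogenesis when the
initial asymmetry is small. They do show that the conditions (\ref{tauon}), and the
predictions for neutrino parameters derived from them \cite{dm,dkr,dh}, cannot be
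justified by independence of the initial conditions.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{The coupling matrix}

Write $h=\mu_H$. When they are fast, the Yukawa interactions and the strong and weak
sphalerons impose
\begin{gather}
\mu_{u_j}=\mu_{Q_j}+h,\qquad \mu_{d_j}=\mu_{Q_j}-h,\qquad
\mu_{e_\alpha}=\mu_{\ell_\alpha}-h,\nonumber\\
\sum_j(2\mu_{Q_j}-\mu_{u_j}-\mu_{d_j})=0,\qquad 3\sum_j\mu_{Q_j}+\tr\mu_\ell=0 .
\label{eqm}
\end{gather}
Each slow interaction is replaced by the vanishing of the corresponding conserved
charge. Define $\rho$ by $\sum_j(\mu_{u_j}-\mu_{d_j})=2\rho h$. If all quark Yukawa
interactions are fast, $\rho=3$. If those of the first generation are slow,
$\mu_u=\mu_d$ and $\rho=2$.

If the strange one is also slow, then $\mu_u=\mu_d=\mu_s\equiv r$. The condition
$B_1=B_2$ reads $2\mu_{Q_1}+r=3\mu_{Q_2}+h$, and the strong sphalerons give
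$2\mu_{Q_1}+\mu_{Q_2}=3r+h$. Hence $\mu_{Q_2}=r$ and $\rho=3/2$. If the charm one is
slow too, $\rho=1$.

In all these cases $S\equiv\sum_j\mu_{Q_j}=h-\tr A/3$ and $B=4S$, and the quarks carry
hypercharge $2S+3\rho h$. Hypercharge neutrality gives
\begin{equation}
h=\frac1{3D}\sum_\alpha(5+3n_\alpha)A_\alpha,\qquad D=7+3\rho+2\sum_\alpha n_\alpha .
\end{equation}
Inserting this in $\Delta_\alpha=\frac43S-2(A_\alpha-h)-n_\alpha(A_\alpha-2h)$ yields
eq.~(\ref{G}).

\subsection*{The $N_1$ wash-out at finite decay parameters}

In the three-flavour regime $G_{e\tau}=G_{e\mu}$ and $G_{\tau\tau}=G_{\mu\mu}$, with
\begin{center}
\begin{tabular}{c|cccc}
$D$ & $G_{ee}$ & $G_{e\mu}$ & $G_{\mu\mu}$ & $G_{\mu\tau}$\\ \hline
17 & $18/17$ & $-2/51$ & $133/102$ & $-10/51$\\
20 & $13/12$ & $0$ & $41/30$ & $-2/15$\\
22 & $277/198$ & $-10/99$ & $277/198$ & $-10/99$
\end{tabular}
\end{center}
In each case the eigenvalues of $G$ lie in $[1,3/2]$, and the vector
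$b=(G_{e\tau},G_{\mu\tau})^T$ has length at most $1/5$. Moreover
$0<(G\one)_\alpha\le(G\one)_\tau$ and $\one^TG\one<3.6$.

The matrix $G^{-1}k$ is self-adjoint for the scalar product $(y,y')_G=y^TGy'$. Let
$\lambda_1\le\lambda_2\le\lambda_3$ be its eigenvalues, and assume
$K_{1e},K_{1\mu}\ge8$ and $K_{1\tau}\le2$. The min--max principle, applied to the tauon
direction and to the electron--muon plane, gives
\begin{equation}
\lambda_1\le k_\tau/G_{\tau\tau}\le0.904\,K_{1\tau}\le1.808,\qquad
\lambda_2\ge\tfrac23\min(k_e,k_\mu)\ge2\pi .
\end{equation}
The lowest eigenvector has a non-zero tauon component, since otherwise
$\lambda_1\ge2\pi$. Write it as $v=(g_e,g_\mu,1)^T$. Then $Rg=\lambda_1b$, where $R$ is
the electron--muon block of $k-\lambda_1G$. Since $R\ge3\pi-\frac32\lambda_1>6.7$, we
have $|g|\le0.054$. Explicitly,
\begin{equation}
g_e=-\frac{\lambda_1|G_{e\mu}|\,(R_{\mu\mu}-\lambda_1|G_{\mu\tau}|)}{\det R},\qquad
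g_\mu=-\frac{\lambda_1\,(R_{ee}|G_{\mu\tau}|-\lambda_1G_{e\mu}^2)}{\det R}.
\end{equation}
Neither is positive, because $|G_{e\mu}|\le|G_{\mu\tau}|\le1/5$.

Now decompose $f=\sigma v+f'$, where $f'$ belongs to the other two eigenvectors. We
have
\begin{align}
(v,\one)_G&\ge(1-0.054\sqrt2)\,(G\one)_\tau,\\
(v,v)_G&\le G_{\tau\tau}+\tfrac25(0.054)+\tfrac32(0.054)^2\le1.02\,G_{\tau\tau}.
\end{align}
Together with eq.~(\ref{ftau}), these imply
\begin{equation}
\sigma=e^{-\lambda_1}\frac{(v,\one)_G}{(v,v)_G}\ge0.74\,e^{-0.91K_{1\tau}},\qquad
|f'|\le\sqrt{3.6}\;e^{-2\pi}\le3.55\times10^{-3}.
\end{equation}
Since $g_e,g_\mu\le0$, the term $\sigma v$ contributes at most $-26\sigma$ to
$\varphi$. The vector $(x,251-x,-26)$ has length at most $249$, so $f'$ contributes at
most $0.885$. This proves eq.~(\ref{phibound}).

\subsection*{Asymmetry from leptogenesis}

Consider the quadratic free energy $\Phi=\sum_a\tr q_a^2/g_a$. In the absence of
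sources it cannot increase. Indeed, a reaction with stoichiometric vector $\nu$ and
rate $\gamma\ge0$ gives $\dot q=-\gamma\,\nu\,(\nu\cdot\mu)$, and so
$\dot\Phi=-2\gamma(\nu\cdot\mu)^2$. Inverse decays give
$\dot q_\ell=-\frac\gamma2\{P_i,A\}$ and $\dot q_H=-\gamma\,\tr(P_iA)$, and so
$\dot\Phi=-2\gamma\,\tr(P_iA^2)$. The charged lepton interactions have the same form.

In spectator equilibrium, $\mu$ is a linear combination of the conserved charges, in
which $\Delta_\alpha$ has coefficient $-A_\alpha$. If all other charges vanish, it
follows that
\begin{equation}
\Phi=-\sum_\alpha A_\alpha\Delta_\alpha=\tfrac12\,\Delta^TG^{-1}\Delta .
\end{equation}

A unit asymmetry in one flavour at $T_*$ has $\Phi\le1/2$. By the Cauchy--Schwarz
inequality, its final $B-L$ satisfies
$(\one^T\Delta)^2\le2\Phi\;\one^TG\one<3.6$. Hence $\|f\|\le1.9$.

Finally, decompose each $\varepsilon_i$ into its eigenvectors. The source is then a
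superposition, of total absolute weight ${\cal E}$, of injections of one lepton doublet
and one Higgs doublet. Each injection has $\Phi=\frac12+\frac14$, and it carries none of
the other charges that are conserved at $T_*$. There $G\le3/2$, so
$|\Delta|^2\le3\Phi\le9/4$. Its contribution to the final asymmetry is therefore at
most $\frac32\sqrt3\,\|f\|\le2.6\,\|f\|$. This proves eq.~(\ref{lep}).

\begin{thebibliography}{99}
\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B {\bf 67} (1977) 421.
\bibitem{fy} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B {\bf 174} (1986) 45.
\bibitem{pedestrians} W.~Buchm\"uller, P.~Di Bari and M.~Pl\"umacher, hep-ph/0401240.
\bibitem{egnn} G.~Engelhard, Y.~Grossman, E.~Nardi and Y.~Nir, hep-ph/0612187.
\bibitem{bdm} E.~Bertuzzo, P.~Di Bari and L.~Marzola, arXiv:1007.1641.
\bibitem{dm} P.~Di Bari and L.~Marzola, arXiv:1308.1107.
\bibitem{dkr} P.~Di Bari, S.~E.~King and M.~Re Fiorentin, arXiv:1401.6185.
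\bibitem{spectators} R.~Barbieri, P.~Creminelli, A.~Strumia and N.~Tetradis,
hep-ph/9911315; W.~Buchm\"uller and M.~Pl\"umacher, hep-ph/0104189;
E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, hep-ph/0601084.
\bibitem{adjk} S.~Antusch, P.~Di Bari, D.~A.~Jones and S.~F.~King, arXiv:1003.5132.
\bibitem{dh} P.~Di Bari and X.~Hu, arXiv:2507.06144.
\bibitem{status} P.~Di Bari, arXiv:2604.19434; P.~Di Bari and X.~Hu, arXiv:2611.16604.
\bibitem{eR} B.~A.~Campbell, S.~Davidson, J.~R.~Ellis and K.~A.~Olive, hep-ph/9302221;
J.~M.~Cline, K.~Kainulainen and K.~A.~Olive, hep-ph/9401208.
\bibitem{fong} C.~S.~Fong, arXiv:1508.03648.
\bibitem{washin} V.~Domcke, K.~Kamada, K.~Mukaida, K.~Schmitz and M.~Yamada,
arXiv:2011.09347.
\bibitem{bs} D.~B\"odeker and D.~Schr\"oder, arXiv:1902.07220.
\bibitem{bdjm} S.~Blanchet, P.~Di Bari, D.~A.~Jones and L.~Marzola, arXiv:1112.4528.
\bibitem{di} S.~Davidson and A.~Ibarra, hep-ph/0202239.
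\bibitem{gs} B.~Garbrecht and P.~Schwaller, arXiv:1404.2915.
\bibitem{pu} A.~Pilaftsis and T.~E.~J.~Underwood, hep-ph/0506107.
\bibitem{bd} S.~Blanchet and P.~Di Bari, arXiv:0807.0743.
\end{thebibliography}

\end{document}
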